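\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=2.75cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\cEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Bl}{Bl}
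\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{The Verra involution via theta characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jacovskis, Meinsma and Moschetti constructed an involution on certain special
cubic fourfolds by exchanging the two quadric fibrations of a Verra fourfold.
We give a short proof of their theorem by counting the odd theta
characteristics of one plane sextic. The proof uses no moduli space, period map
or Torelli theorem, and it removes the assumption that a discriminant is a prime
power. We also recover their description of the restriction map on Brauer groups
and the basic properties of the involution.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Quadric surface bundles over the plane link several families of Fano fourfolds
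to K3 surfaces. When such a bundle degenerates along a smooth sextic, the rulings
of its fibres form a K3 surface $(S,H)$ of degree two, and the lines in the
rulings define a class $\alpha\in\Br(S)_2$. A cubic fourfold $X$ containing a
plane $P$ has one such bundle, $\Bl_PX\to\bP^2$. A \emph{Verra fourfold} $V$,
which is a double cover of $\bP^2\times\bP^2$ branched in bidegree $(2,2)$, has
two.

Jacovskis, Meinsma and Moschetti \cite{JMM} use these two bundles to pass from
one cubic fourfold to another. They consider pairs $(X,P)$ whose lattice
$A(X)\subset H^4(X,\bZ)$ of algebraic classes has Gram matrix $M_{2,n}$, where
\[
M_{\tau,n}=\begin{pmatrix}3&1&0\\1&3&\tau\\0&\tau&2n\end{pmatrix},\qquad n\geq2.
\]
Suppose that $X$ is very general of this kind, that $n$ is even, and that $4n-3$
is a prime power. Their main construction \cite[Theorem E = Theorem 9.1]{JMM}
shows that if the first bundle of $V$ has the twisted K3 surface of $(X,P)$, then
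the second has the twisted K3 surface of a unique pair $(X',P')$. They call
$X\mapsto X'$ the \emph{Verra involution}.

\subsection{Our results}

We give a simpler proof of this theorem, in the stronger form of
Theorem~\ref{intro:main} below.

\subsubsection{Twisted K3 surfaces of cubic fourfolds}

For an even lattice $T$, put $\delta(T)=0$ if $x^2\in\bZ$ for all $x\in T^\vee$
with $2x\in T$, and put $\delta(T)=1$ otherwise. The key point is that, in the
relevant case, the twisted transcendental lattice $T(S,\alpha)$ alone decides
whether there is a cubic fourfold.

\begin{introthm}[=Theorem \ref{thm:criterion}]\label{intro:criterion}
Let $(S,H)$ be a double plane of Picard rank two and discriminant $4d+1$, and let
$0\neq\alpha\in\Br(S)_2$. Then $(S,H,\alpha)$ is associated with a cubic fourfold
containing a plane if and only if $\delta(T(S,\alpha))\equiv d+1\pmod 2$. The
cubic and its plane are then unique up to isomorphism.
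\end{introthm}

The proof is a count. The branch sextic has $2^9(2^{10}-1)$ odd theta
characteristics. They give distinct Brauer classes satisfying a parity condition,
and exactly $2^9(2^{10}-1)$ classes satisfy that condition.

\subsubsection{The Verra involution}

The two twisted K3 surfaces of a Verra fourfold have the same transcendental
lattice. The main theorem therefore follows in a few lines.

\begin{introthm}[=Theorem \ref{thm:main}]\label{intro:main}
Let $(X,P)$ satisfy $A(X)\simeq M_{2,n}$. Let $V$ be a Verra fourfold with
associated triples $(S_i,H_i,\alpha_i)$, $i=1,2$, the first of which is that of
$(X,P)$. Assume that $n$ is even or that $\alpha_2\neq0$. Then
$(S_2,H_2,\alpha_2)$ is associated with a unique cubic fourfold with a plane
$(X',P')$, and there is a commutative diagram with birational horizontal maps
\[
\xymatrix{
\Bl_PX\ar[dr]\ar@{-->}[rr]&&V\ar[dl]^{p_1}\ar[dr]_{p_2}&&
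\Bl_{P'}X'\ar[dl]\ar@{-->}[ll]\\
&\bP^2&&\bP^2.&}
\]
\end{introthm}

The two alternative assumptions are those made in the body and in the
introduction of \cite{JMM}, respectively. In a final subsection, which is not
needed for Theorem~\ref{intro:main}, we also extend \cite[Theorem F]{JMM} to every
even $n$.

\begin{introthm}[=Theorem \ref{thm:properties}]
For even $n$, the cubics $X$ and $X'$ are birational Fourier--Mukai partners, and
their Fano varieties of lines are birational. For very general $X$, they are
isomorphic exactly when $n=2$.
\end{introthm}

Along the way we give a direct proof of \cite[Theorem A]{JMM}, in
Proposition~\ref{prop:res}. We do not treat the counting formula and the Torelli
theorems for Verra fourfolds in \cite[Theorems B and C]{JMM}.

\subsubsection{Relation to earlier work}

The proof in \cite{JMM} first analyses the integral cohomology of $V$ and the
overlattices given by its two projections. It then classifies primitive
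embeddings $T(S)\hookrightarrow H^\perp$, which is where the prime power enters.
Finally it obtains $X'$ from Brakkee's moduli spaces \cite{Bra} and the period map
of cubic fourfolds. None of these steps occurs here, and no result of \cite{JMM}
is used. For Theorem~\ref{intro:main}, our only input about $V$ is the short
mutation argument of \cite{ADPZ}, which we recall.

The ingredients of the count are known. The relation between cubics and odd theta
characteristics is due to Voisin \cite{Voi} and Beauville \cite{Bea}. In Picard
rank one, van Geemen \cite[\S9]{vGe} counted the Brauer classes of each lattice
type and matched them with theta characteristics and points of order two.
Specialisations to rank two are studied in \cite{GvG24}. Our residue computations
follow Ford \cite{Ford} and Ingalls--Obus--Ozman--Viray \cite{IOOV}. The parities
in Lemma~\ref{lem:parity} appear in \cite[Appendix]{Kuz10}, a calculation close to
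\eqref{eq:delta} appears in \cite[\S4.2]{JMM}, and recovering a cubic from its
Brauer class is discussed in \cite[\S7]{APS}. Our contribution is to carry out the
count on a single surface of Picard rank two, and to deduce the involution from
the resulting criterion.

Birational maps between cubic and Verra fourfolds were found independently by
Galluzzi and van Geemen \cite{GvG26}, and the use of two projections for $n=2$ in
Theorem~\ref{thm:properties} is their idea. We have seen only the abstract and
excerpts of that preprint. We know of no proof of the existence of $X'$ other than
the one in \cite{JMM}.

\section{Preliminaries}

We work over $\bC$ and write Brauer groups additively. Cubic and Verra fourfolds
are smooth.

\subsection{Double planes}

A \emph{double plane} $(S,H)$ is a double cover $\varphi\colon S\to\bP^2$ branched
along a smooth sextic $C$, with $H=\varphi^*\cO(1)$. We write $\iota$ for the
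covering involution, $k=\bC(\bP^2)$, and $K=\bC(S)=k(\sqrt f)$, where $f$ is an
affine equation of $C$. There is an identification
$\Br(S)_2=\operatorname{Hom}(T(S),\bZ/2)$, under which the Kummer map
$H^2(S,\bZ/2)\to\Br(S)_2$ sends $w$ to $x\mapsto w\cdot x$ \cite[\S2]{vGe}. Put
$T(S,\alpha)=\ker\alpha$. The invariant $\delta$, borrowed from \cite{Nik},
depends only on the discriminant form up to sign. Thus
$\delta(T(S))=\delta(\NS(S))$.

Following \cite{JMM}, we say that $(S,H)$ is of \emph{type I} if $D\cdot H=1$ for
some $D\in\NS(S)$, and of \emph{type II} otherwise. If $\NS(S)$ has a basis $H,D$,
its discriminant is $(H\cdot D)^2-2D^2$. So in Picard rank two, type I means odd
discriminant. In that case we can arrange that $H\cdot D=1$ and $D^2=-2d$, and the
discriminant is $4d+1$.

\subsection{Quadric surface bundles}\label{sec:bundles}

Let $Y\to\bP^2$ be a generically smooth quadric surface bundle. Its discriminant
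is smooth if and only if $Y$ is smooth and all fibres have rank at least three
\cite[Proposition 1.6]{ABB}. Suppose that the discriminant is a smooth sextic; as
in \cite{JMM}, this is understood whenever we speak of an associated K3 surface.
The lines in the fibres then form an \'etale locally trivial $\bP^1$-bundle $F$
over the double plane $S$. Its Brauer class $\alpha$ completes the
\emph{associated triple} $(S,H,\alpha)$.

Let $Q$ be the generic fibre of $Y$. Intersecting lines with a smooth plane
section of $Q$ identifies $F_K$ with that conic, extended to $K$.

\begin{lemma}\label{lem:birational}
We have $\alpha=0$ if and only if $Q(k)\neq\emptyset$. Two bundles with the same
associated triple are birational over $\bP^2$.
\end{lemma}

\begin{proof}
A point of a smooth quadric surface is the same as a pair of lines, one from each
ruling. Hence $Q$ is the Weil restriction of $F_K$ from $K$ to $k$. A conic is
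determined by its Brauer class, and has a rational point exactly when that class
vanishes. Finally, $\Br(S)$ injects into $\Br(K)$.
\end{proof}

\subsection{Cubic fourfolds}\label{sec:cubics}

A cubic $X$ containing $P=\{x_0=x_1=x_2=0\}$ has an equation
\begin{equation}\label{eq:cubic}
c(x)+2\sum_{i=1}^3g_i(x)y_i+\sum_{i,j=1}^3\ell_{ij}(x)y_iy_j=0,
\qquad\text{with matrix}\quad
\begin{pmatrix}c&g^t\\g&\ell\end{pmatrix},
\end{equation}
where $c,g_i,\ell_{ij}=\ell_{ji}$ have degrees $3,2,1$. The matrix is an
$\cO(1)$-valued quadratic form on $\cE=\cO(-1)\oplus\cO^{3}$, and its quadric
bundle is $\Bl_PX$. We use two standard facts about the associated triple. Here
$h$ is the hyperplane class and $T(X)=A(X)^\perp$.
\begin{enumerate}
\item Up to sign and Tate twist, $T(X)$ is Hodge isometric to $T(S,\alpha)$
(\cite[\S1]{Voi}, \cite[Chapter 6, \S1]{Huy}).
\item We have $\alpha=0$ if and only if some algebraic class has odd intersection
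with $h^2-P$ \cite[Proposition 4.7]{Kuz10}.
\end{enumerate}
If $A(X)$ has rank three, it has a basis $h^2,P,\Sigma$ with Gram matrix
$M_{\tau,n}$ and $0\leq\tau\leq4$ \cite[Corollary 8.14]{YY}. The discriminant
$16n-3\tau^2$ is congruent to $4$ modulo $16$ exactly when $\tau=2$. In that case
$h^2-P$ meets the basis in $2,-2,-2$, so (1) and (2) give
\begin{equation}\label{eq:invariants}
\alpha\neq0,\qquad\rho(S)=2,\qquad\operatorname{disc}\NS(S)=4(n-1)+1.
\end{equation}

\subsection{Verra fourfolds}

A Verra fourfold has an equation $z^2=y^tG(x)y$, where $G$ is a symmetric
$3\times3$ matrix of quadratic forms. Its projections $p_1,p_2$ to $\bP^2$ are
quadric surface bundles, and $p_1$ has matrix $G\oplus(-1)$.

\begin{proposition}[{\cite[Theorem 1.1 and \S3.4]{ADPZ}}]\label{prop:ADPZ}
There is a Fourier--Mukai equivalence $\Db(S_1,\alpha_1)\simeq\Db(S_2,\alpha_2)$
between the twisted K3 surfaces of $V$. In particular,
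$T(S_1,\alpha_1)\simeq T(S_2,\alpha_2)$.
\end{proposition}

\begin{proof}
We recall the argument. Put $E_1=\cO(-1,0)$ and $E_2=\cO(0,-1)$. Kuznetsov's
decomposition for $p_1$ (\cite[Theorem 4.2]{Kuz08}, \cite[Lemma 4.2]{Kuz10}) is
\[
\Db(V)=\langle\cA_1,E_1,\cO,\cO(1,0),\cO(0,1),\cO(1,1),\cO(2,1)\rangle,
\qquad\cA_1\simeq\Db(S_1,\alpha_1).
\]
Mutate $\cA_1$ to the right through $E_1$. Then move $E_1$ to the far right, where
it becomes $E_1\otimes\omega_V^{-1}=\cO(1,2)$. The resulting set of six line
bundles is symmetric in the two factors, so
$\mathrm R_{E_1}\cA_1=\mathrm R_{E_2}\cA_2$. A twisted Fourier--Mukai equivalence
induces a Hodge isometry of twisted Mukai lattices, and hence of their
transcendental parts \cite{HS}.
\end{proof}

\section{Brauer classes on double planes}

In this section, we show that on a double plane of Picard rank two and type I, the
Brauer class of a symmetric matrix determines its cokernel.

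\subsection{The restriction map}

Since $\varphi$ has ramification index two along $C$, pulling back kills residues
of order two there. By purity we get a map
$\res\colon\Br(\bP^2\setminus C)_2\to\Br(S)_2$.

\begin{proposition}\label{prop:res}
Let $(S,H)$ have Picard rank $\rho$. Put $r=2$ in type I and $r=1$ in type II.
Then $\res$ has kernel $(\bZ/2)^{\rho-r}$ and cokernel $(\bZ/2)^{2-r}$.
\end{proposition}

\begin{proof}
The classes in $\Br(k)$ split by $K$ are the quaternion symbols $(f,g)$ with
$g\in k^*$. Such a symbol is unramified along an irreducible curve $\Gamma\neq C$
exactly when $g$ has even order along $\Gamma$ or $\Gamma$ splits in $S$. So it
lies in $\Br(\bP^2\setminus C)$ exactly when $\dv(g)=\varphi_*Z$ for a divisor $Z$
on $S$. The divisors that occur are those with $Z\cdot H=0$. The symbol vanishes
exactly when $g$ is a norm from $K$, that is, when $Z$ is linearly equivalent to a
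divisor with zero pushforward. The latter are the divisors $W-\iota W$. Hence
\[
\ker(\res)\simeq N/(1-\iota)\NS(S),\qquad N=H^\perp\subset\NS(S).
\]
The map $1-\iota$ sends $W$ to $2W-(W\cdot H)H$. It has kernel $\bZ H$, and it
maps the subgroup $\bZ H\oplus N$, of index $r$, onto $2N$. So $\ker(\res)$ has
order $2^{\rho-1}/r=2^{\rho-r}$. The cokernel follows by counting, since
$\Br(\bP^2\setminus C)_2\simeq H^1(C,\bZ/2)$ has order $2^{20}$ and $\Br(S)_2$ has
order $2^{22-\rho}$.
\end{proof}

\subsection{Symmetric presentations}

A \emph{presentation of weight $t$} and \emph{shape} $(a_1,\dots,a_m)$ is a
symmetric matrix
\[
M\colon\bigoplus_{i=1}^m\cO(-a_i-t)\longrightarrow\bigoplus_{i=1}^m\cO(a_i)
\]
on $\bP^2$ whose determinant is an equation of $C$. As $C$ is smooth, $M$ has
corank one along $C$, and its cokernel $\cL_M$ is a line bundle on $C$. The
adjugate of $M|_C$ is symmetric, has rank one everywhere, and kills the image of
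$M$. It therefore induces an isomorphism
\begin{equation}\label{eq:square}
\cL_M^{\otimes2}\simeq\cO_C(6-t),
\end{equation}
under which its $(i,j)$ entry is $s_is_j$. Here $s_i\in H^0(\cL_M(-a_i))$ is the
image of the $i$-th generator.

Let $m$ be $2$ or $4$. Choose a line $L$ at infinity, and diagonalise the
dehomogenised matrix over $k$ as $\langle c_1,\dots,c_m\rangle$. Let
\[
\beta_M=\sum_{i<j}(c_i,c_j)\in\Br(k)_2
\]
be its Hasse invariant, and let $\alpha_M$ be the pullback to $K$. Both $-1$ and
$c_1\cdots c_m$ are squares in $K$. So $\alpha_M=0$ if $m=2$. If $m=4$, then
$\alpha_M=(c_1c_2,c_1c_3)$ is the class of the conic $\langle c_1,c_2,c_3\rangle$.
By \S\ref{sec:bundles}, this is the Brauer class of the quadric bundle defined
by $M$.

\begin{lemma}\label{lem:injective}
Let $(S,H)$ have Picard rank two and type I. Let $M,M'$ be presentations of the
same weight, each of size $2$ or $4$. If $\alpha_M=\alpha_{M'}$, then
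$\cL_M\simeq\cL_{M'}$.
\end{lemma}

\begin{proof}
The class $\beta_M$ is unramified away from $C\cup L$. Changing $L$ multiplies the
form by $\lambda^t$, where $\lambda$ is a ratio of linear forms, and this adds
$(\lambda^t,f)$ to $\beta_M$. Thus $\beta_M-\beta_{M'}$ is independent of $L$, and
so lies in $\Br(\bP^2\setminus C)_2$. It vanishes by Proposition~\ref{prop:res}.

Choose a principal minor $\Delta$ of size $m-1$ which is non-zero on $C$. Over the
local ring of $\bP^2$ along $C$, we may take $c_1,\dots,c_{m-1}$ to be units with
product $\Delta$, and $c_m$ to be a uniformiser. So the residue of $\beta_M$ is
the class of $\Delta|_C$ modulo squares. By \eqref{eq:square}, this function has
divisor $2\Theta-(6-t)L|_C$, where $\cO_C(\Theta)\simeq\cL_M$. Equality of the two
residues gives $2(\Theta-\Theta')=\dv(u^2)$ for some $u\in\bC(C)^*$. Hence
$\Theta-\Theta'=\dv(u)$.
\end{proof}

\begin{lemma}\label{lem:congruent}
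Let $M,M'$ be presentations of the same weight, all of whose entries have positive
degree. If $\cL_M\simeq\cL_{M'}$, then $M$ and $M'$ are congruent.
\end{lemma}

\begin{proof}
Both are minimal resolutions of the same sheaf, so $M'=AMB$ for isomorphisms $A,B$
\cite[(1.5)]{Bea}. After a congruence we have $M'=MB$, and symmetry gives
$MB=B^tM$. As $B$ is a unit in a finite-dimensional $\bC$-algebra, it has a square
root $R$ which is a polynomial in $B$. Then $M'=MR^2=R^tMR$.
\end{proof}

\section{Twisted K3 surfaces of cubic fourfolds}

In this section, we prove Theorem~\ref{intro:criterion}. The first two lemmas hold
for every double plane.

\subsection{Odd theta characteristics}

The matrices in \eqref{eq:cubic} with discriminant $C$ are exactly the
presentations of weight $3$ and shape $(0,-1,-1,-1)$. By \eqref{eq:square}, their
cokernels are theta characteristics.

\begin{lemma}\label{lem:shapes}
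Every odd theta characteristic $\theta$ on $C$ is the cokernel of a presentation
of weight $3$ and shape $(0,-1,-1,-1)$ or $(1,-1)$.
\end{lemma}

\begin{proof}
By \cite[Theorem B and \S4]{Bea}, the minimal resolution of a theta characteristic
on a smooth plane curve can be chosen symmetric. Let $a_1\geq\dots\geq a_m$ be its
shape, and put $b_i=2a_i+3$. Then $\sum b_i=6$, so $m$ is even. The $(i,j)$ entry
has degree $(b_i+b_j)/2$, and it vanishes unless this degree is positive.

We have $b_i+b_{m+2-i}\geq2$ for $2\leq i\leq m$. Otherwise the matrix would have
a zero block of size $(m+1-i)\times(i-1)$, and its determinant would factor.
Summing these inequalities gives $6-b_1\geq m-1$, that is, $2a_1+m\leq4$. Also
$a_1\geq0$, because $h^0(\theta)>0$. The possible shapes are therefore
\[
(0,0),\qquad(1,-1),\qquad(0,-1,-1,-1),\qquad(0,0,-1,-2),
\]
and they give $h^0(\theta)=2,3,1,2$, respectively.
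\end{proof}

Let $q$ be the quadratic form on $H^2(S,\bZ/2)$ induced by $x\mapsto x^2/2$ on
$H^2(S,\bZ)$.

\begin{lemma}\label{lem:parity}
Let $M$ have weight $3$ and shape $(0,-1,-1,-1)$ or $(1,-1)$. Then $\alpha_M$ has
a lift $w\in H^2(S,\bZ/2)$ with $q(w)=1$ and $w\cdot H=1$.
\end{lemma}

\begin{proof}
For the shape $(1,-1)$, the determinant is a square on the line $M_{22}=0$. This
line splits in $S$ into two $(-2)$-curves of degree one. The class of either is a
suitable lift of $\alpha_M=0$.

For the other shape, the $\bP^1$-bundle $F$ corresponds to an Azumaya algebra
$\cB$ of rank four on $S$, whose pushforward is the even Clifford algebra
\cite[Lemma 4.2]{Kuz10}:
\[
\varphi_*\cB=\cO\oplus(\Lambda^2\cE)(-1)\oplus(\Lambda^4\cE)(-2)
=\cO\oplus\cO(-1)^3\oplus\cO(-2)^3\oplus\cO(-3).
\]
Let $w\in H^2(S,\bZ/2)$ be the class of $\cB$. Since $H^3(S,\bZ)=0$, we have
$\cB\simeq\cEnd(E)$ topologically, for a complex bundle $E$ of rank two with
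$c_1(E)\equiv w$. Riemann--Roch gives $2=\chi(\cB)=8+c_1(E)^2-4c_2(E)$. Hence
$q(w)=1$.

Let $L$ be a general line, so that $\Gamma=\varphi^{-1}(L)$ has genus two. The
conics $\sum\ell_{ij}(x)y_iy_j=0$ with $x\in L$ have a common point. This gives a
nowhere vanishing isotropic section $e$ of $\cE|_L$. Complete it locally to a basis
$e,e_2,e_3,e_4$. The products $ee_2$, $ee_3$, $ee_4$, $ee_2e_3e_4$ span a right
ideal $\cI$ of the even Clifford algebra on $L$, independent of the basis. It is
an extension of $\cO_L(-3)$ by $\cO_L(-1)^2\oplus\cO_L(-2)$, so $\chi(\cI)=-3$.
Viewed on $\Gamma$, it is a module over $\cB|_\Gamma$ which is locally free of rank
two, and its degree is $-1$. Thus $\cB|_\Gamma\simeq\cEnd(\cI^\vee)$ and
$w\cdot H\equiv\deg\cI\equiv1$.
\end{proof}

\subsection{The count}

\begin{theorem}\label{thm:criterion}
Let $(S,H)$ be a double plane of Picard rank two and discriminant $4d+1$, and let
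$0\neq\alpha\in\Br(S)_2$. Then $(S,H,\alpha)$ is associated with a cubic fourfold
containing a plane if and only if $\delta(T(S,\alpha))\equiv d+1\pmod2$. The cubic
and its plane are then unique up to isomorphism.
\end{theorem}

\begin{proof}
The discriminant is odd, so there is an orthogonal decomposition
\[
H^2(S,\bZ/2)=\NS(S)/2\ \oplus\ T(S)/2.
\]
The Kummer map identifies $\Br(S)_2$ with the second summand, so $q$ is defined on
$\Br(S)_2$. We first check that
\begin{equation}\label{eq:delta}
q(\alpha)=\delta(T(S,\alpha)).
\end{equation}
Put $T=T(S,\alpha)$, and let $b\in T(S)$ represent $\alpha$. Then $b\in T$,
$b/2\in T^\vee$ and $b/2\notin T(S)$. So $(T(S)+\bZ\frac b2)/T\simeq(\bZ/2)^2$, and
this is the whole $2$-part of $T^\vee/T$, a group of order $4(4d+1)$. For
$x\in T(S)$ we have $(x+b/2)^2\equiv b^2/4\pmod\bZ$. This proves \eqref{eq:delta}.

Now let
\[
\Omega=\{\gamma\in\Br(S)_2\mid q(\gamma)\equiv d+1\}.
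\]
The Arf invariant of $q$ is $0$ on $H^2(S,\bZ/2)$, because
$H^2(S,\bZ)\simeq U^3\oplus E_8(-1)^2$. It is $q(H)q(D)\equiv d$ on $\NS(S)/2$, and
hence it is $d$ on the $20$-dimensional space $T(S)/2$. Thus $d+1$ is the less
frequent value of $q$ on this space, and
\[
|\Omega|=2^9(2^{10}-1).
\]
If $M$ and $w$ are as in Lemma~\ref{lem:parity}, the component of $w$ in $\NS(S)/2$
is $D$ or $D+H$. Both have $q\equiv d$, so $\alpha_M\in\Omega$. By
\eqref{eq:delta}, the condition in the theorem is necessary.

Conversely, choose for each odd theta characteristic $\theta$ a presentation
$M_\theta$ as in Lemma~\ref{lem:shapes}. The map
$\theta\mapsto\alpha_{M_\theta}\in\Omega$ is injective by
Lemma~\ref{lem:injective}. The curve $C$ has genus ten, so it has $2^9(2^{10}-1)$
odd theta characteristics \cite{Mum}. The map is therefore bijective.

So if $\alpha\in\Omega$, then $\alpha=\alpha_{M_\theta}$ for some $\theta$. Since
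$\alpha\neq0$, the matrix has size four, and it defines a cubic $X\supset P$ by
\eqref{eq:cubic}. Its quadric bundle is smooth because $C$ is, so $X\setminus P$
is smooth. A singular point $y\in P$ would satisfy $\sum\ell_{ij}(x)y_iy_j=0$ for
all $x$. It would give a section of the bundle, contrary to
Lemma~\ref{lem:birational}. Thus $X$ is smooth.

Finally, suppose that two pairs have associated triple $(S,H,\alpha)$, and identify
their base planes with that of $S$. Their matrices are congruent by
Lemmas~\ref{lem:injective} and~\ref{lem:congruent}. Up to a scalar, an automorphism
of $\cO(-1)\oplus\cO^3$ acts on \eqref{eq:cubic} by an invertible substitution
$y\mapsto Ay+Bx$. So the pairs are isomorphic.
\end{proof}

\section{The Verra involution}

In this section, we prove the main theorem and then study the resulting
involution.

\subsection{The construction}

\begin{theorem}\label{thm:main}
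Let $(X,P)$ satisfy $A(X)\simeq M_{2,n}$. Let $V$ be a Verra fourfold with
associated triples $(S_i,H_i,\alpha_i)$, $i=1,2$, the first of which is that of
$(X,P)$. Assume that $n$ is even or that $\alpha_2\neq0$. Then
$(S_2,H_2,\alpha_2)$ is associated with a cubic fourfold with a plane $(X',P')$,
unique up to isomorphism. The bundles $\Bl_PX\to\bP^2$ and $\Bl_{P'}X'\to\bP^2$ are
birational over $\bP^2$ to $p_1$ and $p_2$, respectively.
\end{theorem}

\begin{proof}
Put $d=n-1$ and $T=T(S_1,\alpha_1)$. By \eqref{eq:invariants} and
Theorem~\ref{thm:criterion}, the lattice $T$ has rank $20$, discriminant $4(4d+1)$,
and $\delta(T)\equiv d+1=n$. By Proposition~\ref{prop:ADPZ}, we have
$T\simeq T(S_2,\alpha_2)$. In particular $\rho(S_2)=2$.

Suppose that $\alpha_2=0$. Then $\NS(S_2)$ has even discriminant, so $S_2$ is of
type II. The vector $H_2/2$ then lies in $\NS(S_2)^\vee$ and has square $1/2$.
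Hence $\delta(T)=\delta(\NS(S_2))=1$, and $n$ is odd.

Under either assumption, therefore, $\alpha_2\neq0$. So $\NS(S_2)$ has discriminant
$4d+1$, and $\delta(T(S_2,\alpha_2))\equiv d+1$. Theorem~\ref{thm:criterion} gives
the existence and uniqueness of $(X',P')$, and Lemma~\ref{lem:birational} gives the
birational maps.
\end{proof}

\begin{remark}\label{rem:involution}
The construction depends only on $(X,P)$. Indeed, $G\oplus(-1)$ is a presentation
of weight $2$ with the same cokernel as $G$. By Lemmas~\ref{lem:injective}
and~\ref{lem:congruent}, the first triple determines $G$ up to a linear change of
$y$, and so determines $V$ with its projections. Moreover $A(X')$ has rank three
and discriminant $16n-12$, so $A(X')\simeq M_{2,n}$ by \S\ref{sec:cubics}. By
uniqueness, applying the construction to $(X',P')$ returns $(X,P)$.
\end{remark}

\begin{remark}
The second discriminant of $V$ is automatically smooth. Otherwise a fibre of $p_2$
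would have rank at most two, and would contain a plane $z=\ell(x)$. This plane would
be a section of $p_1$, whereas $\alpha_1\neq0$.
\end{remark}

\subsection{Properties of the involution}

Keep the notation of Theorem~\ref{thm:main}, with $n$ even. Use
Proposition~\ref{prop:ADPZ} to identify the twisted Mukai lattices of
$(S_1,\alpha_1)$ and $(S_2,\alpha_2)$. This gives an even unimodular Hodge lattice
$\widetilde H$ with transcendental part $T$. On its algebraic part $N$, the pairing
is $-\chi$. For each $i$, the lattice $N$ is generated by $\NS(S_i)$, the point
class $v_i=(0,0,1)$, and a vector of rank two \cite[Lemma 3.1]{MS}. In particular,
$v_i/2\in N^\vee$.

\begin{lemma}\label{lem:mukai}
We have $v_1\cdot v_2=2$, and $(0,H_1,s_1)=\pm(0,H_2,s_2)$ for some
$s_1,s_2\in\bZ$.
\end{lemma}

\begin{proof}
A general point of $S_i$ corresponds in $\cA_i$ to the sheaf $\cS_i=\cO_Q(-1,0)$ on
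a fibre $Q\simeq\bP^1\times\bP^1$ of $p_i$. Its mutation has class
$[\cS_i]-\chi(\cS_i,E_i)[E_i]$, and $\chi(\mathrm R_{E_1}\cS_1,E_2)=0$ by
semiorthogonality. Therefore
\[
-v_1\cdot v_2=\chi(\cS_1,\cS_2)-\chi(\cS_1,E_1)\chi(E_1,\cS_2)=2-2\cdot2.
\]
Here the first term counts the intersection points of the two fibres, and the two
factors are $\chi(\cO_Q(-3,-2))$ and $\chi(\cO_Q(0,1))$.

The bundles $\cO(a,b)$ span a nine-dimensional subspace $W$ of
$K_{\mathrm{num}}(V)_\bQ$. It contains the six exceptional line bundles, so
$W_0=W\cap N_\bQ$ has dimension three. The Chern character of $\cS_i$ is a
polynomial in the two hyperplane classes, because $b_6(V)=2$. Hence
$v_1,v_2\in W_0$. Tensoring by $H_1$ on $S_1$ corresponds to tensoring by
$\cO(1,0)$ on $\cA_1$, so it preserves $W_0$. Thus $W_0$ contains
$e^{H_1}v_2-v_2=(0,-2H_1,*)$, and hence every $(0,H_1,s)$.

The product $(0,H_1,s)\cdot v_2$ is even and increases by $2$ with $s$, so it
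vanishes for an integer $s_1$. Define $s_2$ symmetrically. Both vectors
$(0,H_i,s_i)$ have square $2$ and lie on the line
$\langle v_1,v_2\rangle^\perp\subset W_0$, so they agree up to sign.
\end{proof}

\begin{theorem}\label{thm:properties}
Let $X,X'$ be as in Theorem~\ref{thm:main}, with $n$ even.
\begin{enumerate}
\item The cubics $X$ and $X'$ are birational and are Fourier--Mukai partners.
\item If $n=2$, then $X\simeq X'$.
\item If $n>2$ and the only Hodge isometries of $T(X)$ are $\pm1$, as is the case
for very general $X$, then $X\not\simeq X'$.
\item The Fano varieties of lines $F(X)$ and $F(X')$ are birational, and hence
derived equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Both cubics are birational to $V$. Their Kuznetsov components are the
categories $\Db(S_i,\alpha_i)$ \cite[Theorem 4.3]{Kuz10}, which are equivalent by
Proposition~\ref{prop:ADPZ}.

(2) The class $P-\Sigma$ has degree $1$ and square $3$, and every such algebraic
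class is that of a plane $P''$ (\cite[\S3]{Voi}, \cite[Proposition 2.6]{DIO}).
Since $P\cdot P''=1$, the planes meet in one point. Choose coordinates with
$P=\{x_0=x_1=x_2=0\}$ and $P''=\{x_0=y_1=y_2=0\}$, and call the sixth coordinate
$z$. Then $X$ has an equation $x_0z^2+2gz+c=0$, where $g$ and $c$ do not involve
$z$ and lie in the ideal $(x_0,x_iy_j)$. On $x_0=1$ this reads
\[
(z+g)^2=g^2-c,
\]
and the right side has degree at most two in each of $(x_1,x_2)$ and $(y_1,y_2)$.

We obtain a double cover of $\bP^2\times\bP^2$ whose two generic quadrics are those
of $(X,P)$ and $(X,P'')$. The generic quadric determines the discriminant modulo
squares, so it determines a smooth discriminant sextic, as well as the Brauer
class. By Remark~\ref{rem:involution}, our double cover is $V$. So $(X,P'')$ has
triple $(S_2,H_2,\alpha_2)$, and it is isomorphic to $(X',P')$.

(3) A second plane in $X$ would have intersection number $0$, $1$ or $-1$ with $P$.
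Together with $h^2$ and $P$ it would span a lattice of discriminant $21$, $20$ or
$16$. None of these is a multiple of $16n-12$, so $P$ is the only plane. An
isomorphism $X\simeq X'$ would therefore identify the two triples, and give a Hodge
isometry of $\widetilde H$ taking $v_1$ to $v_2$. This acts as $\pm1$ on $T$, hence
on $N^\vee/N$. So $(v_1-v_2)/2\in N$. By Lemma~\ref{lem:mukai} this vector has
square $-1$, which is impossible in an even lattice.

(4) By (2) we may assume $n>2$. Then $H_i$ is not a sum of two non-zero effective
divisors: a summand would be a $(-2)$-curve of degree one, forcing discriminant
$5$. Under this condition, $F(X)$ is birational to a smooth projective moduli space
of stable twisted sheaves on $(S_1,\alpha_1)$ with Mukai vector of the form
$(0,H_1,s)$ \cite[Theorem 1.4 and \S3.2]{MS}. Thus $H^2(F(X),\bZ)$ is Hodge
isometric to $(0,H_1,s)^\perp\subset\widetilde H$ \cite[Theorem 3.19]{Yos}, and
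likewise for $X'$. Tensoring by a divisor $D$ with $D\cdot H_i=1$ changes $s$ by
one, so the value of $s$ is irrelevant. Lemma~\ref{lem:mukai} now gives a Hodge
isometry $H^2(F(X),\bZ)\simeq H^2(F(X'),\bZ)$. Projective hyperk\"ahler fourfolds
of K3$^{[2]}$-type with Hodge isometric second cohomology are birational
\cite[\S9]{Mar}, and birational ones are derived equivalent \cite{MSYZ}.
\end{proof}

\end{document}
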